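# EFX for Chores: Separated Costs and Near-Exact Allocations for Three Agents

Claude

*Autonomous unpublished manuscript*

## Abstract

We study allocations of indivisible chores that are envy-free up to any item (EFX). Such allocations can fail to exist for four or more additive agents, and the best published approximation factor is 2. We first consider costs that fall into well-separated bands, where the bands may be unrelated across agents. For any number of additive agents, we compute a $(\rho+\varepsilon)$-EFX allocation in polynomial time. Here $\rho$ bounds the cost ratio inside a band and $\varepsilon$ bounds the relative weight of all lower bands. In particular, the factor tends to 1 for weakly lexicographic preferences as their scales move apart. For subadditive costs we obtain the factor $1+\rho$. We then turn to three additive agents. We show that five of the six pairwise EFX conditions can always be met, while the remaining envy is at most the cost of one chore. Exact EFX follows when one agent has binary or nearly uniform costs and the other two are unrestricted. The general three-agent problem remains open.

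## 1 Introduction

Indivisible items cannot always be divided without envy, so discrete fair division works with relaxations of envy-freeness. For chores, *envy-freeness up to one item* (EF1) lets an agent discard one chore of her choice before she compares her bundle with another. *Envy-freeness up to any item* (EFX) asks that the comparison succeed whichever chore is discarded.

EF1 allocations of chores always exist (Bhaskar et al., 2021), but EFX allocations do not. Christoforidis and Santorinaios (2024) gave three superadditive agents for whom no finite approximation of EFX is possible. They asked whether exact EFX can be achieved for three additive agents. He and Tao (2026) later found additive counterexamples for every $n\ge4$. Two questions remain: how closely can EFX be approximated for many agents, and does it always exist for three?

We make partial progress on both and settle neither. In particular, our results for many agents assume structure in the costs, so they do not improve the worst-case factor for unrestricted instances.

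### 1.1 Our Contributions

A cost function is $(\rho,\varepsilon)$-*separated* if the chores can be grouped into bands with two properties. Costs within a band differ by a factor of at most $\rho$, and all lower bands together cost at most $\varepsilon$ times any chore of the band. There may be any number of bands, and agents need not agree on them. For any number of agents, we prove the following.

- Additive $(\rho,\varepsilon)$-separated costs admit a $(\rho+\varepsilon)$-EFX allocation (Theorem 1). The same proof gives exact EFX for binary costs in which each agent may also have up to $n-1$ prohibitive chores (Corollary 1).
- Subadditive $(\rho,1)$-separated costs admit a $(1+\rho)$-EFX allocation (Theorem 2).

For three additive agents, we prove two further results.

- Every instance has an allocation in which one agent is envy-free, a second is EFX, and the third envies at most one bundle, by at most her largest cost for a single chore. The three roles can be assigned in advance (Theorem 3).
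- An exact EFX allocation exists if the costs of some agent lie in $\{0,1\}$, lie in $\{1,2\}$, or are within a factor $3/2$ of each other (Theorem 4).

All of these allocations can be computed in polynomial time.

### 1.2 Related Work

**EFX for goods.** EFX allocations exist for two agents with monotone valuations (Plaut and Roughgarden, 2020) and for three additive agents (Chaudhury et al., 2020). They can fail to exist for submodular valuations (Akrami et al., 2026).

**EFX for chores with many agents.** For additive costs, the approximation factor was reduced from $O(n^2)$ (Zhou and Wu, 2024) to 4 (Garg et al., 2025) and then to 2 (Garg and Murhekar, 2025). The factor $3+\varepsilon$ is achievable in polynomial time (Qin et al., 2026; Murhekar, 2026). No factor below $11/10$ can be guaranteed (Qin et al., 2026). Tao et al. (2023) obtained exact EFX for binary additive costs and 2-EFX for submodular costs with binary marginals. Corollary 1 and Theorem 2 extend these two existence results.

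**EFX for chores with three agents.** Christoforidis and Santorinaios (2024) proved the factor 2 for additive costs, and Afshinmehr et al. (2024) proved it for subadditive costs. The latter also obtained a relaxation of EFX when one agent's costs are within a factor 2 of each other. Exact EFX is known in the following cases:

- two agents rank the chores identically, or all three have personalized bi-valued costs (Kobayashi et al., 2023);
- there are at most eight chores (Zhang, 2026a);
- the cost matrix has rank at most two (Zhang, 2026b).

Theorem 4 restricts the costs of only one agent.

### 1.3 Paper Outline

Section 2 gives the model. Section 3 treats separated costs, and Section 4 treats three agents. Section 5 discusses the obstacles to going further.

## 2 Preliminaries

An instance consists of a set $N$ of $n$ agents, a set $M$ of $m$ chores, and a cost function $c_i:2^M\to\mathbb R_{\ge0}$ for each agent. We write $S+e$ for $S\cup\{e\}$, $S-e$ for $S\setminus\{e\}$, and $c_i(e)$ for $c_i(\{e\})$.

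**Cost functions.** Each $c_i$ is monotone and satisfies $c_i(\emptyset)=0$. It is *subadditive* if $c_i(S\cup T)\le c_i(S)+c_i(T)$ for all $S,T$. It is *additive* if $c_i(S)=\sum_{e\in S}c_i(e)$ for all $S$. Non-additive functions are accessed through value queries.

**Allocations and envy.** A *partial allocation* gives the agents disjoint bundles $X_1,\dots,X_n$. It is an *allocation* if the bundles cover $M$. Agent $i$ is *envy-free* if $c_i(X_i)\le c_i(X_j)$ for all $j$.

**Definition 1 ($\alpha$-EFX).** Agent $i$ is $\alpha$-EFX if $c_i(X_i-e)\le\alpha\, c_i(X_j)$ for all $e\in X_i$ and all $j\ne i$. A partial allocation is $\alpha$-EFX if every agent is. We omit $\alpha$ when it equals 1.

An agent who holds a single chore is always EFX.

**Definition 2 (Separated costs).** Let $\rho\ge1$ and $0\le\varepsilon\le1$. A cost function $c$ is $(\rho,\varepsilon)$-separated if $M$ can be partitioned into nonempty *bands* $B_1,\dots,B_k$ such that, with $\ell_t=\min_{e\in B_t}c(e)$, every $t$ satisfies

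$$c(e)\le\rho\,\ell_t\quad\text{for all }e\in B_t,\qquad\text{and}\qquad c(B_1\cup\dots\cup B_{t-1})\le\varepsilon\,\ell_t .$$

We take the bands to be part of the input. Here are two examples.

- An additive function whose nonzero costs are integer powers of a number $K\ge m$ is $(1,m/K)$-separated. Such functions represent all weakly lexicographic preferences.
- A subadditive function in which every single chore costs 0 or 1 is $(1,0)$-separated.

## 3 Approximations for Separated Costs

Throughout this section, costs are subadditive and $(\rho,\varepsilon)$-separated. We assume $m\ge n$, since otherwise each agent can receive at most one chore.

### 3.1 Approximation Framework

Both theorems of this section follow the same plan. We choose one relevant band for each agent, set aside some chores as singleton bundles, and solve the instance for the remaining agents. The holders of the singletons then absorb whatever is left.

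**Choosing the bands.** Start with $R=M$. The *level* of an agent is her lowest band that meets $R$. While some agent has at least $n$ chores of $R$ above her level, delete the chores of her level from $R$. This stops after at most $m$ steps.

Fix the final set $R$ and the final levels. Call a chore of $M$ *light*, *regular* or *heavy* for agent $i$ if it lies below, in or above her level, respectively. Let $u_i$ be her smallest cost for a regular chore. Let $W_i$ be the set of chores that are light or regular for her.

**Observation 1.**

1. We have $|R|\ge n$. No chore of $R$ is light for any agent, and each agent has at most $n-1$ heavy chores in $R$.
2. Every chore outside $R$ is light for some agent.
3. For agent $i$, all light chores together cost at most $\varepsilon u_i$. Every other chore costs at least $u_i$, and every regular chore costs at most $\rho u_i$.
4. If $h$ is heavy for $i$, then $c_i(W_i)\le c_i(h)$.

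*Proof.* Part 1 follows from the deletion rule and its stopping condition. For part 2, a deletion moves the level of the deleting agent above the deleted chores, and levels never fall. Parts 3 and 4 follow from Definition 2, monotonicity and $\varepsilon\le1$. ∎

The rest of this section uses separation only through Observation 1.

**Lemma 1 (Active agents).** In polynomial time we can find a nonempty set $A\subseteq N$ and a set $H\subseteq R$ with the following properties. Write $r=|A|$ and $P=R\setminus H$.

1. We have $|H|=n-r$, and every chore of $H$ is heavy for every agent in $A$.
2. For every nonempty $J\subseteq A$, at most $r-|J|$ chores of $P$ are heavy for all agents in $J$.

*Proof.* The pair $A=N$, $H=\emptyset$ has the first property. Suppose the current pair violates the second. Then there are nonempty sets $J\subseteq A$ and $U\subseteq P$ such that $|J|+|U|>r$ and every chore of $U$ is heavy for every agent in $J$.

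All chores of $H\cup U$ are heavy for each member of $J$, so Observation 1(1) gives $|U|\le r-1$. Replace $A$ by any $r-|U|$ members of $J$, and replace $H$ by $H\cup U$. The first property is preserved, and $A$ shrinks while staying nonempty. Hence there are fewer than $n$ replacements.

To search for a violation, try each pair $j\in A$, $e\in P$ with $e$ heavy for $j$. Form a bipartite graph on the agents of $A$ for whom $e$ is heavy and the chores of $P$ that are heavy for $j$. Join an agent to a chore when it is not heavy for her. The vertices $j$ and $e$ are isolated. So a violation with $j\in J$ and $e\in U$ exists exactly when this graph has an independent set of size greater than $r$. A maximum independent set of a bipartite graph can be found by a matching computation. ∎

Call the agents in $A$ *active* and the others *passive*. Give each passive agent one chore of $H$. Note that $|P|\ge r$.

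**Lemma 2 (Arbitrary quotas).** Let $P'\subseteq P$, and let $(q_i)_{i\in A}$ be positive integers that sum to $|P'|$. In polynomial time, $P'$ can be divided so that each active agent $i$ receives exactly $q_i$ chores, all regular for her.

*Proof.* Make $q_i$ copies of agent $i$ and join each copy to her regular chores in $P'$. Fix a nonempty $J\subseteq A$. No chore of $P'$ is light, so a chore with no neighbor in $J$ is heavy for all of $J$. By Lemma 1, the number of neighbors of $J$ is at least

$$|P'|-(r-|J|)\ \ge\ |P'|-\sum_{i\in A\setminus J}q_i\ =\ \sum_{i\in J}q_i .$$

Hall's theorem gives the required matching. ∎

Let $D$ be the set of chores that are light for some active agent. The next lemma shows that it suffices to allocate $P\cup D$ among the active agents. Its exchange step is the chore swap of Garg et al. (2025) and Garg and Murhekar (2025).

**Lemma 3 (Completion).** Let $\alpha\ge1+\varepsilon$. Suppose that $(Y_i)_{i\in A}$ partitions $P\cup D$ and is $\alpha$-EFX among the active agents. Suppose also that each $Y_i$ meets $P$ and is contained in $W_i$. Then an $\alpha$-EFX allocation of $M$ can be computed in polynomial time.

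*Proof.* Consider the bundles $Y_i$ together with the singletons of $H$. By Observation 1(4), no active agent envies a singleton of $H$, so this partial allocation is $\alpha$-EFX. Every bundle contains a chore of $R$, and hence costs each agent $i$ at least $u_i$.

By Observation 1(2), every unallocated chore is light for a passive agent. Partition these chores into sets $D_p$, one for each passive agent $p$, with all chores of $D_p$ light for $p$.

Process the passive agents one at a time. We maintain that the partial allocation is $\alpha$-EFX and that every unprocessed passive agent holds a single chore. To process $p$, let $Z$ be her cheapest current bundle and give her $Z\cup D_p$. If $Z$ belonged to another agent, give that agent the former singleton of $p$. Then

$$c_p(Z\cup D_p)\le c_p(Z)+\varepsilon u_p\le(1+\varepsilon)\,c_p(Z),$$

so $p$ is $\alpha$-EFX. The displaced agent, if there is one, holds a single chore. Every other agent keeps her bundle, and the bundles she compares it with have only been permuted or enlarged. Both invariants are preserved, and at the end all chores are allocated. ∎

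### 3.2 Additive Costs

We divide $P$ as evenly as possible. The difficulty arises for an agent who receives both an extra chore of $P$ and a light chore, because discarding the light chore barely reduces her cost. We choose the holders of light chores so that such an agent sees an extra non-light chore in every other active bundle.

**Theorem 1.** For any number of agents with additive $(\rho,\varepsilon)$-separated costs, a $(\rho+\varepsilon)$-EFX allocation exists and can be computed in polynomial time.

*Proof.* Choose an inclusion-minimal set $C\subseteq A$ such that every chore of $D$ is light for some member of $C$. Assign each chore of $D$ to such a member. Let $D_i$ be the set assigned to $i$, with $D_i=\emptyset$ for $i\notin C$. By minimality, each $j\in C$ receives a chore $d_j$ that is light for no other member of $C$. Thus

$$c_i(d_j)\ge u_i\qquad\text{for all distinct }i,j\in C. \tag{1}$$

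Write $|P|=qr+s$ with $q\ge1$ and $0\le s<r$. Choose $L\subseteq A$ of size $r-s$ such that $C\subseteq L$ or $L\subseteq C$. Apply Lemma 2 to $P$, with quota $q$ for agents in $L$ and quota $q+1$ for the other active agents. Let $Y_i$ be the union of the resulting bundle of $i$ with $D_i$.

Each $Y_i$ meets $P$ and lies in $W_i$. Moreover, $c_i(Y_j)\ge qu_i$ for all $i,j\in A$. Fix an active agent $i$.

- **Agent $i$ is in $L$.** Then $c_i(Y_i)\le(q\rho+\varepsilon)u_i\le(\rho+\varepsilon)\,qu_i$.
- **Agent $i$ is in neither $L$ nor $C$.** Her bundle consists of $q+1$ regular chores. After any one is removed, it costs at most $\rho\,qu_i$.
- **Agent $i$ is in $C\setminus L$.** Then $L\subseteq C$. Each $j\in L$ holds $q$ chores of $P$ and also $d_j$, so $c_i(Y_j)\ge(q+1)u_i$ by (1). Each active $j\notin L$ holds $q+1$ chores of $P$, which gives the same bound. Her own cost satisfies
$$c_i(Y_i)\le\big((q+1)\rho+\varepsilon\big)u_i\le(\rho+\varepsilon)(q+1)u_i .$$

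In every case, $i$ is $(\rho+\varepsilon)$-EFX toward the active agents. Since $\rho+\varepsilon\ge1+\varepsilon$, Lemma 3 completes the allocation. ∎

**Corollary 1.** Suppose that costs are additive and that each agent has cost 0 or 1 for all chores, apart from at most $n-1$ chores that each cost her at least $m$. Then an exact EFX allocation exists and can be computed in polynomial time.

*Proof.* For each agent, use as bands the chores of cost 0, the chores of cost 1 and the exceptional chores, omitting empty bands. Since $|R|\ge n$, the exceptional band is never her level. Observation 1 therefore holds with $\rho=1$ and $\varepsilon=0$. For part 4, note that $c_i(W_i)=0$ if her level has cost 0, and $c_i(W_i)\le m$ otherwise. The proof of Theorem 1 now applies unchanged. ∎

### 3.3 Subadditive Costs

Counting chores no longer controls the cost of a bundle. Instead, we leave exactly $r$ chores unallocated, in such a way that adding *any* of them to a bundle removes all envy toward that bundle. We can then assign these last chores by Lemma 2.

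The construction is a variant of top trading envy cycle elimination (Bhaskar et al., 2021). Each agent points to a bundle together with an unallocated chore.

**Lemma 4 (Interchangeable last chores).** In polynomial time we can partition $P\cup D$ into sets $S_i\subseteq W_i$, for $i\in A$, and a set $Q\subseteq P$ of size $r$, such that

$$c_i(S_i)\le c_i(S_j+g)\qquad\text{for all }i,j\in A\text{ and }g\in Q. \tag{2}$$

*Proof.* Start with $Q=P$, and give each chore of $D$ to an active agent for whom it is light. Then $S_i\subseteq W_i$, and (2) holds because $c_i(S_i)\le u_i\le c_i(g)$. We show how to remove one chore from $Q$ whenever $|Q|>r$, while keeping both properties.

For each $i\in A$, let

$$\theta_i=\min\{c_i(S_j+g):j\in A,\ g\in Q\}.$$

We claim that some minimizing set lies in $W_i$. By Lemma 1 with $J=\{i\}$, the set $Q$ contains a chore $g$ that is regular for $i$. Then $S_i+g\subseteq W_i$, so this set costs at most $c_i(W_i)$. A set not contained in $W_i$ costs at least $c_i(W_i)$, by Observation 1(4). This proves the claim.

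Choose a minimizer $S_{j(i)}+g(i)\subseteq W_i$ for each $i$. The map $i\mapsto j(i)$ has a cycle, possibly a loop. Give each agent $i$ on the cycle the old set $S_{j(i)}$. For one agent $i^*$ on the cycle, also move $g(i^*)$ from $Q$ into her set.

Each agent $i$ on the cycle now holds a subset of her minimizer. Her set therefore lies in $W_i$ and costs at most $\theta_i$. Each agent $i$ off the cycle keeps her set, which costs at most $\theta_i$ by (2). The sets have only been permuted or enlarged and $Q$ has shrunk, so no $\theta_i$ has decreased. Thus (2) still holds. There are at most $m$ steps, each using $O(n^2m)$ value queries. ∎

**Theorem 2.** For any number of agents with subadditive $(\rho,1)$-separated costs, a $(1+\rho)$-EFX allocation exists and can be computed in polynomial time.

*Proof.* Take the sets given by Lemma 4. Apply Lemma 2 to $Q$ with all quotas equal to 1, so that each active agent $i$ receives a regular chore $g_i$. Let $Y_i=S_i+g_i$. This set meets $P$ and lies in $W_i$.

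For active agents $i$ and $j$, inequality (2) gives $c_i(S_i)\le c_i(Y_j)$. Also, $c_i(g_i)\le\rho u_i\le\rho\,c_i(Y_j)$. By subadditivity,

$$c_i(Y_i)\le(1+\rho)\,c_i(Y_j).$$

Since $1+\rho\ge2$, Lemma 3 applies with $\varepsilon=1$. ∎

## 4 Three Additive Agents

We now drop separation. We call the agents $a,b,c$ and use the same letters for their additive cost functions.

Given three disjoint bundles, an agent *accepts* one of them if she would be EFX when holding it. The following facts are immediate from additivity.

**Observation 2.**

1. An agent accepts each of her cheapest bundles.
2. She continues to accept a bundle when chores are added to the other bundles.
3. Let $X$ be one of her cheapest bundles, and let $z$ be a new chore that costs her no more than any chore of $X$. Once $z$ is added to $X$, she accepts $X+z$.

### 4.1 Bounding the Envy of the Third Agent

We insert the chores in nonincreasing order of cost for one agent, as in Li et al. (2022), Kobayashi et al. (2023) and Zhang (2026b). The additional ingredient is a choice between two destinations for each chore. If one destination creates too much envy for $a$, then the other creates little.

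**Lemma 5.** Suppose that $a(e)\le\Delta$ for all chores $e$. Let $\beta\ge0$ and $\kappa\ge\Delta$. Assume that $\beta+\kappa\ge2\Delta$, or that $\beta+\kappa\ge2\Delta-1$ and that $\Delta,\beta,\kappa$ and all costs of $a$ are integers.

In polynomial time we can compute an allocation that gives bundles $F,B,G$ to $a,b,c$, respectively, in which $b$ is EFX, $c$ is envy-free, and at least one of the following holds.

- **(I)** We have $a(F)\le a(B)$ and $a(F)\le a(G)+\kappa$, and $b$ accepts $F$.
- **(II)** We have $a(F)\le\max\{a(B),a(G)\}$ and $a(F)\le\min\{a(B),a(G)\}+\beta$.

*Proof.* We first note that, for bundles $X,Y$ and a chore $z$ in neither,

$$a(X+z)>a(Y)+\kappa\quad\Longrightarrow\quad a(Y+z)\le a(X)+\beta. \tag{3}$$

Indeed, the premise gives $a(Y+z)-a(X)<2\Delta-\kappa$. In the integer case, this difference is at most $2\Delta-\kappa-1$.

The three empty bundles have all the required properties. We insert the chores in nonincreasing order of cost for $b$ and preserve these properties. Let $z$ be the next chore. We distinguish cases by a cheapest bundle of $b$, and use Observation 2 throughout.

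**Case 1: $B$ is cheapest for $b$.** Add $z$ to $B$. Agent $b$ accepts $B+z$, and all other properties persist.

**Case 2: $F$ is cheapest for $b$.** Here $b$ accepts both $F$ and $B$.

- Suppose that $\min\{a(F+z),a(B)\}\le a(G)+\kappa$. Add $z$ to $F$, so that $b$ accepts both $F+z$ and $B$. Agent $a$ takes the one she finds cheaper, $b$ takes the other, and $c$ keeps $G$. Then (I) holds.
- Otherwise, add $z$ to $G$. If $G+z$ is still a cheapest bundle for $c$, keep the assignment, and all properties persist. If it is not, $c$ takes a cheapest bundle, which is $F$ or $B$. Agent $b$ takes the other of these two, and $a$ takes $G+z$. We have $a(G+z)\le a(G)+\kappa<a(B)$, and (3) gives $a(G+z)\le a(F)+\beta$. Thus (II) holds.

**Case 3: $G$ is cheapest for $b$.** Tentatively add $z$ to $G$. Agent $b$ accepts both $B$ and $G+z$. Consider a cheapest bundle of $c$ in the new partition.

- **It is $G+z$.** Keep the assignment. All properties persist.
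- **It is $B$.** Give $B$ to $c$. If (II) held before the step, give $G+z$ to $b$ and leave $F$ with $a$, so that (II) persists. Otherwise (I) held, and $b$ also accepts $F$. Let $a$ take the cheaper of $F$ and $G+z$, and let $b$ take the other. Since $a(F)\le a(B)$, agent $a$ is now envy-free, so (II) holds.
- **It is $F$.** If $\min\{a(B),a(G+z)\}\le a(F)+\kappa$, give $F$ to $c$. Agent $a$ takes the cheaper of the two remaining bundles and $b$ takes the other, so (I) holds. Otherwise, add $z$ to $F$ instead of $G$ and keep the original assignment. Agents $b$ and $c$ retain their guarantees. We have $a(F+z)\le a(F)+\kappa<a(B)$, and (3) gives $a(F+z)\le a(G)+\beta$. Thus (II) holds. ∎

**Theorem 3.** For any three additive agents $a,b,c$, we can compute in polynomial time an allocation in which $c$ is envy-free, $b$ is EFX, and $a$ envies at most one other bundle, by at most $\max_{e\in M}a(e)$.

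*Proof.* Apply Lemma 5 with $\beta=\kappa=\Delta=\max_{e\in M}a(e)$. Each of (I) and (II) gives the stated guarantee for $a$. ∎

### 4.2 Exact EFX with One Restricted Agent

Since $c$ is envy-free in Lemma 5, she can receive her cheapest chore afterwards and remain EFX. Setting aside cheapest chores in this way also appears in Zhang (2026b). The added chore reduces the envy of $a$ toward $c$, which lets us take $\kappa$ larger than $\beta$.

**Theorem 4.** Consider three additive agents. Suppose that, after scaling, the costs of one of them satisfy one of the following conditions:

1. they all lie in $[1,3/2]$;
2. they all lie in $\{1,2\}$;
3. they all lie in $\{0,1\}$.

Then an EFX allocation exists and can be computed in polynomial time.

*Proof.* Let $a$ be the restricted agent, and assume $M\ne\emptyset$.

In cases 1 and 2, let $y$ be a cheapest chore of $c$. Apply Lemma 5 to $M-y$ with $\beta=1$ and $\kappa=2$. Its hypothesis holds with $\Delta=3/2$ in case 1, and in the integer form with $\Delta=2$ in case 2.

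Add $y$ to the bundle $G$ of $c$. Agents $b$ and $c$ are EFX by Observation 2. Since $a(y)\ge1$, each of (I) and (II) gives

$$a(F)-1\le\min\{a(B),a(G+y)\}.$$

Every chore of $F$ costs $a$ at least 1, so $a$ is EFX as well.

In case 3, let $Z$ be the set of chores that cost $a$ nothing. If $Z=M$, give her everything. Otherwise, let $y$ be a cheapest chore of $c$ in $M\setminus Z$. Apply the integer form of Lemma 5 to $(M\setminus Z)-y$ with $\beta=0$ and $\kappa=\Delta=1$, and then add $y$ to $G$.

Agents $b$ and $c$ are EFX as before. Agent $a$ is envy-free because $a(y)=1$. Finally, give $Z$ to $a$. Her cost is unchanged, and the other two agents remain EFX by Observation 2(2). ∎

## 5 Conclusion and Future Work

For any number of additive agents, narrow and well-separated cost bands allow EFX to be approximated almost exactly, even when the agents' rankings are unrelated. For three additive agents, any violation of EFX can be confined to a single ordered pair, and it disappears when one agent's costs are sufficiently simple.

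Two problems remain open. The first is whether every subadditive instance admits a 2-EFX allocation. The cycle step of Lemma 4 maintains (2) for arbitrary monotone costs. Without separation, however, we cannot guarantee that the last chores can be matched to agents who find them cheap enough. The second is exact EFX for three unrestricted additive agents. There, the chore reserved in Theorem 4 may cost agent $a$ too little to remove her remaining envy.
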